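\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator*{\Prob}{Prob}
\DeclareMathOperator{\Eig}{Eig}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Distribution of the eigenvalues of a random polynomial system,
read off from their number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draw $n$ complex forms of degree $d$ in $n$ variables independently from the
Weyl distribution. The resulting system $f$ has $1+d+\dots+d^{n-1}$ classes of
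eigenpairs $f(v)=\lambda v$. Breiding and B\"urgisser proved that, for a random
normalized eigenpair, $2|\lambda|^2$ follows a mixture of $\chi^2$-distributions
whose weights are proportional to the terms of this sum. We give a short proof
that derives the weights from the sum. One change of variables produces a
mixture with unknown coefficients that do not depend on $d$. Counting the
eigenpairs in every degree then forces all these coefficients to equal one.
\end{abstract}

\section{Introduction}

The eigenvalue problem for matrices has a nonlinear counterpart, which goes back
to the work of Qi \cite{Qi} and Lim \cite{Lim} on tensors. Let
$f=(f_1,\dots,f_n)$ consist of complex homogeneous polynomials of degree $d$ in
$X_1,\dots,X_n$. An \emph{eigenpair} of $f$ is a solution $(v,\lambda)$ of
$f(v)=\lambda v$ with $v\neq0$, and it is \emph{normalized} if $v$ has hermitian
norm one. For $t\in\C\setminus\{0\}$ the eigenpairs $(v,\lambda)$ and
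$(tv,t^{d-1}\lambda)$ are regarded as \emph{equivalent}. By Cartwright and
Sturmfels \cite{CS}, a generic system has exactly
\[
D(n,d):=\sum_{k=1}^n d^{\,n-k}
\]
equivalence classes of eigenpairs; see Lemma~\ref{le:count}.

Ginibre \cite{Gi} found the distribution of the eigenvalues of a complex
gaussian matrix, which is the case $d=1$. Breiding and B\"urgisser \cite{BB}
treated all degrees, in the following model. A random vector in $\C^m$ is called
\emph{standard gaussian} if it has the density
$\varphi(b):=\pi^{-m}e^{-\|b\|^2}$.
\begin{enumerate}
\item Draw $f$ from the \emph{Weyl distribution}, that is,
\begin{equation}\label{eq:weyl}
f_i=\sum_{|\alpha|=d} f_{i,\alpha}\binom{d}{\alpha}^{1/2}X^\alpha ,
\qquad 1\le i\le n,
\end{equation}
with a standard gaussian coefficient vector $(f_{i,\alpha})$.
\item Pick one of the $D(n,d)$ classes of eigenpairs of $f$, all with the same
probability.
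\item Output the eigenvalue $\lambda$ of a uniformly random normalized eigenpair
in this class.
\end{enumerate}
Since $e^{i\theta}f$ and $f$ have the same law, the law of $\lambda$ is
invariant under rotations. It is therefore determined by the law of
\[
R:=2|\lambda|^2 .
\]
We write $\chi^2_{2k}(x):=x^{k-1}e^{-x/2}/(2^k(k-1)!)$, $x\geq 0$, for the
$\chi^2$-density with $2k$ degrees of freedom, and $\mathrm{Geo}(p)$ for the
distribution that gives mass $p(1-p)^{k-1}$ to $k=1,2,\dots$. The purpose of
this note is a simple proof of the main theorem of \cite{BB}.

\begin{thm}[Breiding and B\"urgisser]\label{th:main}
For all $n,d\ge1$ the random variable $R$ has the density
\begin{equation}\label{eq:main}
\rho^{n,d}_\R=\frac{1}{D(n,d)}\sum_{k=1}^n d^{\,n-k}\,\chi^2_{2k}.
\end{equation}
In other words:
\begin{enumerate}
\item For $d=1$,
\[
\rho^{n,1}_\R=\frac1n\sum_{k=1}^n\chi^2_{2k}
=\sum_{k=1}^n\;\Prob_{X\sim\mathrm{Unif}(\{1,\dots,n\})}\{X=k\}\;\chi^2_{2k}.
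\]
\item For $d>1$,
\[
\rho^{n,d}_\R=\frac{d-1}{d^n-1}\sum_{k=1}^n d^{\,n-k}\chi^2_{2k}
=\sum_{k=1}^n\;\Prob_{X\sim\mathrm{Geo}(1-\frac1d)}\{X=k\mid X\le n\}\;\chi^2_{2k}.
\]
\end{enumerate}
\end{thm}

Passing to polar coordinates, we see that $\lambda$ itself has the density
$\frac2\pi\rho^{n,d}_\R(2|\lambda|^2)$ on $\C$.

The idea of the proof is to fix $n$ and to consider all degrees together. To
first order at a point, $f$ depends on $d$ only through a factor $\sqrt d$ in
its derivative. This leads to
\[
D(n,d)\,\rho^{n,d}_\R=\sum_{k=1}^n w_k\,d^{\,n-k}\,\chi^2_{2k}
\]
with certain numbers $w_k$ that do not depend on $d$. There is no need to
compute them. Integration gives $\sum_k d^{\,n-k}=\sum_k w_kd^{\,n-k}$ for every
$d$, and so $w_1=\dots=w_n=1$.

\subsection{Relation to prior work}

For $d=1$ the theorem follows from Ginibre's joint density of all the
eigenvalues \cite{Gi}. The description by $\chi^2$-distributions is in this case
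due to Kostlan \cite{Ko}. Our proof covers $d=1$ and uses neither result.

For $d>1$ the only earlier proof that we know is the one in \cite{BB}. It has a
geometric and a computational part. The geometric part \cite[Sec.~3]{BB} studies
the manifold of triples $(f,v,\lambda)$, its tangent spaces, the normal
jacobians of two projections and the eigendiscriminant, and then applies the
coarea formula. The computational part \cite[Prop.~2.6 and~4.1]{BB} evaluates
$\E|\det(A+tI)|^2$ for a gaussian matrix $A$ and combines it with the volume of
the sphere. Breiding \cite{Br} took the same route for real tensors, extending
work of Edelman, Kostlan and Shub \cite{EKS} on real matrices.

From \cite{BB} we keep the use of unitary invariance and the matrix that it
leads to. Our Proposition~\ref{pr:local} is a version, with an unspecified
constant, of an identity in the proof of \cite[Prop.~4.1]{BB}. It is a formula
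of Kac--Rice type. Deriving such formulas from the area formula is classical
\cite[Ch.~6]{AW}, and so is evaluating an invariant density at a single point;
see for instance \cite{BLLP}. In our case one can solve the eigenvector
equations for the constant coefficients. The whole geometric part then becomes
one substitution in $\C^{n-1}$, and no general Kac--Rice theorem is needed.

The computational part is replaced by the comparison of coefficients described
above, which we have not seen used for this purpose. We evaluate no volume and
no moment of a random determinant. The opposite direction, in which the number
of complex solutions is obtained by evaluating an expected determinant, is well
known. Basu, Lerario, Lundberg and Peterson \cite{BLLP} count the $27$ lines on
a cubic surface in that way.

\medskip

Section~\ref{se:prelim} recalls some textbook facts. In Section~\ref{se:geo} we
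view the classes of eigenpairs as points of projective space and carry out the
substitution. Section~\ref{se:proofs} contains the comparison of coefficients.

\section{Preliminaries}\label{se:prelim}

\subsection{Change of variables}

Let $\Phi\colon\C^m\to\C^m$ be a polynomial map with complex jacobian matrix
$\Phi'$. For every Borel function $g\ge0$ on $\C^m$ we have the \emph{area
formula}
\begin{equation}\label{eq:area}
\int_{\C^m}\ \sum_{z:\,\Phi(z)=b} g(z)\dd b=\int_{\C^m} g(z)\,|\det\Phi'(z)|^2\dd z .
\end{equation}
This is the usual substitution rule, summed over countably many disjoint pieces
on which $\Phi$ is invertible. The critical points contribute to neither side,
since their image is a null set by Sard's theorem.

\subsection{Unitary invariant distributions}

By the multinomial theorem, the gaussian system \eqref{eq:weyl} has the
covariance $\E f_i(x)\overline{f_j(y)}=\delta_{ij}\,(x^T\overline y)^d$. Hence
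$U\circ f\circ U^{-1}$ has the same law as $f$ for every unitary matrix $U$.

Let $\PP$ be the projective space of lines $[v]$ in $\C^n$, and let $\sigma$ be
its Fubini--Study volume, scaled to total mass one. The unitary group acts
transitively on $\PP$, so every finite unitary invariant Borel measure on $\PP$
is a multiple of $\sigma$. We regard $\C^{n-1}$ as a subset of $\PP$ via
$z\mapsto[(1,z)]$. In this chart $\sigma$ has a continuous positive density $s$,
whose values we will not need.

\section{Geometric framework}\label{se:geo}

\subsection{Eigenlines}

A class of eigenpairs $(v,\lambda)$ of $f$ is determined by its \emph{eigenline}
$[v]\in\PP$. Let $\Eig(f)\subset\PP$ be the set of eigenlines. For a normalized
eigenpair with eigenline $[v]$, the number $2|\lambda|^2$ equals
\[
R_f([v]):=\frac{2\,\|f(v)\|^2}{\|v\|^{2d}} .
\]

The next lemma is contained in \cite[Thm.~1.2]{CS}, and it is needed already to
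define~$R$. For completeness we include the argument by B\'ezout's theorem that
is indicated in \cite[Rem.~2.1]{CS}.

\begin{lemma}\label{le:count}
Almost every $f$ has exactly $D(n,d)$ eigenlines.
\end{lemma}

\begin{proof}
Almost every matrix has $n$ distinct eigenvalues, so let $d>1$. Almost surely
the resultant of $f$ is nonzero, that is, $f$ vanishes only at $0$. Then the
system $f(x)=x$ has no solution at infinity, and it has exactly $d-1$ nonzero
solutions on each eigenline. The solution $x=0$ is simple. For almost every $f$
so are all others, by the parametric form of Sard's theorem, because
$f\mapsto f(x)$ is surjective for $x\ne0$. B\'ezout's theorem now gives $d^n-1$
nonzero solutions, hence $(d^n-1)/(d-1)$ eigenlines.
\end{proof}

Simple solutions depend continuously on $f$, so the sums over $\Eig(f)$ below
are measurable functions of $f$.

\subsection{The density of the eigenlines at a point}

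\begin{prop}\label{pr:local}
Let $n\ge2$, and let $\xi\in\C$ and $A\in\C^{(n-1)\times(n-1)}$ be independent
and standard gaussian. There is a constant $c_n$, depending only on $n$, such
that for all $d\ge1$ and all bounded continuous
$h\colon[0,\infty)\to[0,\infty)$
\[
D(n,d)\,\E h(R)=c_n\,\E\Big[h\big(2|\xi|^2\big)\,\big|\det(\xi I-\sqrt d\,A)\big|^2\Big].
\]
\end{prop}

\begin{proof}
For Borel sets $S\subset\PP$ put
\[
\mu(S):=\E\sum_{\ell\in\Eig(f)\cap S}h(R_f(\ell)).
\]
This measure is unitary invariant and has total mass $D(n,d)\E h(R)$. So it has
the density $D(n,d)\E h(R)\cdot s(z)$ on $\C^{n-1}$. We compute this density in
a second way.

Separate the first component of $f$, and the constant terms of the other
components, by writing
\[
f(1,z)=\big(p(z),\;b+q(z)\big)\in\C\times\C^{n-1},\qquad q(0)=0 .
\]
By \eqref{eq:weyl}, the vector $b$ is standard gaussian and independent of
$(p,q)$. Moreover, $\xi:=p(0)$ and $A:=q'(0)/\sqrt d$ are independent and
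standard gaussian. The point $z$ is an eigenline if and only if
$f(1,z)=p(z)\,(1,z)$, that is, if and only if
\[
b=\Phi(z):=p(z)\,z-q(z).
\]
In this case $R_f(z)$ equals $r(z):=2|p(z)|^2(1+\|z\|^2)^{1-d}$. Neither $\Phi$
nor $r$ involves $b$. We integrate over $b$ first and use \eqref{eq:area} and
Tonelli's theorem. For $S\subset\C^{n-1}$ this gives
\begin{align*}
\mu(S)&=\E\int_{\C^{n-1}}\ \sum_{z\in S:\,\Phi(z)=b}h(r(z))\,\varphi(b)\dd b\\
&=\int_S\E\Big[h(r(z))\,\varphi(\Phi(z))\,|\det\Phi'(z)|^2\Big]\dd z .
\end{align*}
The expression in brackets is continuous in $z$, and for bounded $z$ it is
bounded by a fixed polynomial in the $|f_{i,\alpha}|$. By dominated convergence
its expectation is continuous in $z$. We have thus found two continuous
densities of $\mu$, and they must agree at $z=0$. Since
\[
r(0)=2|\xi|^2,\qquad \Phi(0)=0,\qquad \Phi'(0)=\xi I-\sqrt d\,A ,
\]
the assertion holds with $c_n:=\varphi(0)/s(0)$.
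\end{proof}

\section{Proof of the main theorem}\label{se:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For a standard gaussian $\xi\in\C$ the variable $2|\xi|^2$ has the density
$\chi^2_2$. This settles the case $n=1$, where $f=\xi X_1^d$.

Let $n\ge2$, and let $\xi$, $A$, $h$ be as in Proposition~\ref{pr:local}. If we
write $\det(tI-A)=\sum_{k=1}^n a_k\,t^{k-1}$, then
\[
\det(\xi I-\sqrt d\,A)=\sum_{k=1}^n d^{\,(n-k)/2}\,a_k\,\xi^{k-1}.
\]
The argument of $\xi$ is uniform and independent of $(|\xi|,A)$. Averaging over
it removes the mixed terms from the squared modulus of this sum. So
Proposition~\ref{pr:local} becomes
\[
D(n,d)\,\E h(R)=c_n\sum_{k=1}^n d^{\,n-k}\;\E|a_k|^2\;
\E\Big[h\big(2|\xi|^2\big)\,|\xi|^{2(k-1)}\Big].
\]
Using $(x/2)^{k-1}\chi^2_2(x)=(k-1)!\,\chi^2_{2k}(x)$ we obtain
\begin{equation}\label{eq:mixture}
D(n,d)\,\E h(R)=\sum_{k=1}^n w_k\,d^{\,n-k}\int_0^\infty h(x)\,\chi^2_{2k}(x)\dd x ,
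\end{equation}
where the numbers $w_k:=c_n\,(k-1)!\,\E|a_k|^2$ depend neither on $d$ nor on $h$.

Now take $h=1$. Then \eqref{eq:mixture} says that
\[
\sum_{k=1}^n d^{\,n-k}=\sum_{k=1}^n w_k\,d^{\,n-k}\qquad\text{for } d=1,2,3,\dots
\]
Polynomials that agree at infinitely many points have the same coefficients, so
$w_1=\dots=w_n=1$. The numbers $\E h(R)$ determine the law of $R$, and hence
\eqref{eq:mixture} proves \eqref{eq:main}.

Finally, the weights $d^{\,n-k}/D(n,d)$ form the probability vector on
$\{1,\dots,n\}$ that is proportional to $d^{-k}$. For $d=1$ this is the uniform
distribution. For $d>1$ it is $\mathrm{Geo}(1-\frac1d)$ conditioned on
$\{1,\dots,n\}$.
\end{proof}

\begin{rem}
The quantities that we did not compute can now be read off. Since $a_n=1$, the
equation $w_n=1$ gives $c_n=1/(n-1)!$. The equations $w_k=1$ then give
$\E|a_k|^2=(n-1)!/(k-1)!$. This agrees with the formula for
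$\E|\det(A+tI)|^2$ in \cite[Prop.~2.6]{BB}, which is an input to the original
proof.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AW}
J.-M. Aza\"is and M. Wschebor.
\emph{Level Sets and Extrema of Random Processes and Fields}.
Wiley, 2009.

\bibitem{BLLP}
S. Basu, A. Lerario, E. Lundberg and C. Peterson.
Random fields and the enumerative geometry of lines on real and complex
hypersurfaces.
\emph{Math. Ann.} 374 (2019), 1773--1810. arXiv:1610.01205.

\bibitem{Br}
P. Breiding.
The expected number of eigenvalues of a real gaussian tensor.
\emph{SIAM J. Appl. Algebra Geom.} 1 (2017), 254--271. arXiv:1604.03910.

\bibitem{BB}
P. Breiding and P. B\"urgisser.
Distribution of the eigenvalues of a random system of homogeneous polynomials.
\emph{Linear Algebra Appl.} 497 (2016), 88--107.
Numbering as in arXiv:1507.02539.

\bibitem{CS}
D. Cartwright and B. Sturmfels.
The number of eigenvalues of a tensor.
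\emph{Linear Algebra Appl.} 438 (2013), 942--952.
Numbering as in arXiv:1004.4953.

\bibitem{EKS}
A. Edelman, E. Kostlan and M. Shub.
How many eigenvalues of a random matrix are real?
\emph{J. Amer. Math. Soc.} 7 (1994), 247--267.

\bibitem{Gi}
J. Ginibre.
Statistical ensembles of complex, quaternion, and real matrices.
\emph{J. Math. Phys.} 6 (1965), 440--449.

\bibitem{Ko}
E. Kostlan.
On the spectra of Gaussian matrices.
\emph{Linear Algebra Appl.} 162--164 (1992), 385--388.

\bibitem{Lim}
L.-H. Lim.
Singular values and eigenvalues of tensors: a variational approach.
In \emph{Proc. IEEE CAMSAP 2005}, 129--132.

\bibitem{Qi}
L. Qi.
Eigenvalues of a real supersymmetric tensor.
\emph{J. Symbolic Comput.} 40 (2005), 1302--1324.

\end{thebibliography}

\end{document}
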